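\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bt}{\overline{\theta}}
\newcommand{\Lip}{\mathrm{Lip}_{M_0}(\overline{\theta})}

\begin{document}

\title{A direct proof of the representation of asymptotic values\\
for nonexpansive stochastic control systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V_\lambda$ be the value function of a nonexpansive stochastic control
problem whose discounted cost is given by an infinite horizon backward
stochastic differential equation. Li and Zhao proved that, if the Hamiltonian is
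radially monotone, then $\lambda V_\lambda$ converges uniformly as
$\lambda\to0$, and they expressed the limit through a $g$-expectation. We give a
short proof of this theorem which uses neither dynamic programming nor viscosity
solutions. Radial monotonicity allows the controller to hold the state almost at
rest at the least running cost, and one application of It\^o's formula then
gives both the formula and the uniform convergence. Only the dynamical half of
the nonexpansivity condition is needed. We also shorten the proof of the
companion theorem for second order Hamiltonians that need not come from a
control problem.
\end{abstract}

\noindent\textbf{Keywords.} Nonexpansivity; radial monotonicity; limit value;
BSDE; $g$-expectation.

\noindent\textbf{AMS Subject classification:} 93E20; 60H10; 49L25.

\section{Introduction}

Consider the controlled diffusion
\begin{equation}\label{sde}
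dX_t^{x,u}=b(X_t^{x,u},u_t)\,dt+\sigma(X_t^{x,u},u_t)\,dW_t,\quad t\ge0,
\qquad X_0^{x,u}=x,
\end{equation}
and suppose that no control $u\in\U$ can make it leave a given compact set
$\bt\subset\R^N$. For a discount factor $\lambda>0$, the cost of $u$ is the
initial value of the bounded solution $Y=Y^{\lambda,x,u}$ of the backward
stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=Y_T+\int_t^T\big(\psi(X_s^{x,u},Z_s,u_s)-\lambda Y_s\big)ds
-\int_t^TZ_s\,dW_s,\qquad 0\le t\le T<\infty .
\end{equation}
The value function is
\begin{equation}\label{value}
V_\lambda(x):=\inf_{u\in\U}Y_0^{\lambda,x,u},\qquad x\in\bt,
\end{equation}
and the problem is to find the limit of $\lambda V_\lambda$ as $\lambda\to0$.

In ergodic control this limit is a constant; see Arisawa and Lions \cite{AL}.
Quincampoix and Renault \cite{QR} showed that, for deterministic systems, a
nonexpansivity condition gives a limit value which may depend on $x$. Buckdahn,
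Goreac and Quincampoix \cite{BGQ} carried this over to diffusions. Cannarsa and
Quincampoix \cite{CQ} introduced radial monotonicity of the Hamiltonian for first
order equations, and deduced representations of the limit from it. Later work
includes \cite{BLQR}, on accumulation points of classical stochastic values, and
\cite{BLZ}, on stochastic differential games.

Li and Zhao \cite{LZ} obtained two representations of
$w_0=\lim_{\lambda\to0}\lambda V_\lambda$ under radial monotonicity. The first
\cite[Theorems 3.3 and 3.4]{LZ} concerns constrained viscosity solutions of
$\lambda V+H(x,DV,D^2V)=0$ for a general $H$, and identifies $w_0$ as the largest
subsolution of a limit equation. The second \cite[Theorem 4.2]{LZ} concerns the
control problem with $\psi(x,z,u)=\psi_1(x,u)+g(z)$, and states that
\begin{equation}\label{formula}
w_0(x)=\inf_{t\ge0,\ u\in\U}\varepsilon^g\Big[\min_{v\in U}
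\psi(X_t^{x,u},0,v)\Big],\qquad x\in\bt,
\end{equation}
where $\varepsilon^g$ is Peng's $g$-expectation \cite{Peng}. Their proof of
\eqref{formula} rests on a stochastic nonexpansivity property, established by an
iterated construction with stopping times. It then passes through the dynamic
programming principle, the viscosity property of $V_\lambda$, a comparison
theorem and the first representation.

Our main purpose is to prove \eqref{formula}, with uniform convergence, without
any of these steps. Put $m(x)=\min_v\psi_1(x,v)$. The inequality ``$\ge$'' holds
because the running cost is at least $m$. For the converse, we evaluate the
Hamiltonian at $(p/n,2I)$ and find, at every point, a control value which has no
noise, has cost $m$, and has drift in any prescribed closed half-space through
the origin (Lemma \ref{rest}). This says that an additional action ``stop'' would
satisfy the nonexpansivity inequality. Consequently a trajectory stopped at time
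$t$ can be tracked for ever, from any initial point, at running cost close to $m$
after time $t$ (Proposition \ref{track}). This one estimate gives the theorem.

Several ingredients are known. To reach a cheap state and then stay there is the
argument used for deterministic systems by Cannarsa, Gaubert, Mendico and
Quincampoix \cite[Section 3]{CGMQ}, who assume that exact rest points exist and
that the limit is uniform. In \cite[Remark 3.5]{LZ} an exact rest control is shown
to imply radial monotonicity; Lemma \ref{rest} is a converse in relaxed form.
Tracking under nonexpansivity comes from \cite{QR,BGQ}, and we perform it on a
fixed time grid, as in the extremal shift of Krasovskii and Subbotin \cite{KS}.
What we add is the derivation of the stopping action from radial monotonicity,
and its use inside the tracking estimate.

Section 2 contains the assumptions and the dual form of the cost. Section 3
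gives the first representation, by a shortened form of the argument of
\cite{CQ,LZ}; the comparison lemma it needs is proved in the Appendix. Section 4
proves \eqref{formula}, and depends on Section 2 only. No result of \cite{LZ} is
used. We do not treat Theorems 4.1 and 4.3 of \cite{LZ}, which give partial
information for general $\psi$.

\section{Preliminaries}

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\mathcal F,\mathbb P)$,
with augmented natural filtration $(\mathcal F_t)$. Let $U$ be a compact metric
space and $\U$ the set of progressively measurable $U$-valued processes. Let
$\theta\subset\R^N$ be nonempty, open and bounded. Matrices carry the
Hilbert--Schmidt norm, and $\mathcal S^N$ is the space of symmetric $N\times N$
matrices. The assumptions on the control problem are the following.

\begin{itemize}
\item[(H1)] The maps $b:\R^N\times U\to\R^N$ and
$\sigma:\R^N\times U\to\R^{N\times d}$ are continuous, and Lipschitz in $x$
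uniformly in $u$. If $x\in\bt$ and $u\in\U$, then almost surely
$X_t^{x,u}\in\bt$ for all $t\ge0$.
\item[(H2)] $\psi(x,z,u)=\psi_1(x,u)+g(z)$. The function $\psi_1$ is continuous on
$\bt\times U$, bounded in absolute value by $M$, and $K_x$-Lipschitz in $x$. The
function $g:\R^d\to\R$ is concave, positively homogeneous and $K_z$-Lipschitz,
with $g(0)=0$.
\item[(H3)] (Nonexpansivity.) For all $x,x'\in\bt$ and $u\in U$ there is $v\in U$
such that $Q(x,u;x',v)\le0$, where
\begin{align*}
Q(x,u;x',v):={}&\langle x-x',b(x,u)-b(x',v)\rangle
+\tfrac12|\sigma(x,u)-\sigma(x',v)|^2\\
&+K_z|\sigma(x,u)-\sigma(x',v)|\,|x-x'| .
\end{align*}
\end{itemize}

\begin{remark}
Condition (H3) of \cite{LZ} also requires
$|\psi(x,z,u)-\psi(x',z,v)|\le\overline c_0|x-x'|$. We shall not need this.
\end{remark}

By (H2), the function $m(x):=\min_{v\in U}\psi_1(x,v)=\min_{v\in U}\psi(x,0,v)$ is
$K_x$-Lipschitz, and $|m|\le M$.

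The definition \eqref{value} makes sense by a theorem of Briand and Hu
\cite{BH}, see also \cite{Royer}: if a driver is Lipschitz in $(y,z)$, strongly
decreasing in $y$ and bounded at $(y,z)=(0,0)$, then the BSDE on $[0,\infty)$ has
a unique solution with $Y$ continuous and bounded and
$\E\int_0^T|Z_s|^2ds<\infty$ for all $T$. For $\eta\in L^2(\mathcal F_t)$, the
$g$-expectation is $\varepsilon^g[\eta]:=Y_0$, where $(Y,Z)$ is the square
integrable solution of
\[
Y_s=\eta+\int_s^tg(Z_r)\,dr-\int_s^tZ_r\,dW_r,\qquad s\in[0,t].
\]

We use the measurable selection theorem \cite{KRN} in this form. If $S$ is a
metric space, $K$ a compact metric space, and $F\subset S\times K$ a closed set
whose projection is all of $S$, then $F$ contains the graph of a Borel map
$S\to K$.

Let $\Gamma:=\{\gamma\in\R^d:\langle\gamma,z\rangle\ge g(z)\text{ for all }z\}$.
This set is closed, and the choice $z=-\gamma$ shows that $|\gamma|\le K_z$ on
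$\Gamma$. As $g$ is concave and positively homogeneous,
$g(z)=\min_{\gamma\in\Gamma}\langle\gamma,z\rangle$. Fix a Borel map
$\widehat\gamma:\R^d\to\Gamma$ with $\langle\widehat\gamma(z),z\rangle=g(z)$. Let
$\G$ be the set of progressively measurable $\Gamma$-valued processes. For
$\gamma\in\G$ and $\mathcal F_T$-measurable $\eta$, write
\[
\E^\gamma[\eta]:=\E[L_T^\gamma\eta],\qquad
L_T^\gamma:=\exp\Big(\int_0^T\gamma_s\,dW_s-\frac12\int_0^T|\gamma_s|^2ds\Big).
\]
This does not depend on the choice of $T$, because $L^\gamma$ is a martingale. By
Girsanov's theorem, $W_s^\gamma:=W_s-\int_0^s\gamma_r\,dr$ is a Brownian motion on
$[0,T]$ under $L_T^\gamma\,d\mathbb P$. The next lemma is the usual duality for
concave drivers \cite{EPQ}.

\begin{lemma}\label{dual}
Assume (H1) and (H2). For bounded $\mathcal F_t$-measurable $\eta$ we have
$\varepsilon^g[\eta]=\min_{\gamma\in\G}\E^\gamma[\eta]$. For $x\in\bt$ and
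$\lambda>0$,
\begin{equation}\label{dualV}
\lambda V_\lambda(x)=\inf_{u\in\U,\ \gamma\in\G}\int_0^\infty
\lambda e^{-\lambda s}\,\E^\gamma[\psi_1(X_s^{x,u},u_s)]\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $(Y,Z)$ be a square integrable solution on $[0,T]$ of a BSDE with driver
$f_s+g(z)-\lambda y$, where $f$ is bounded and $\lambda\ge0$. It\^o's formula
gives
\[
Y_0=\E^\gamma\Big[e^{-\lambda T}Y_T+\int_0^Te^{-\lambda s}
\big(f_s+g(Z_s)-\langle\gamma_s,Z_s\rangle\big)ds\Big].
\]
The integral with respect to $W^\gamma$ has mean zero, since
$\E[L_T^\gamma(\int_0^T|Z_s|^2ds)^{1/2}]<\infty$ by the Cauchy--Schwarz
inequality. The term $g(Z_s)-\langle\gamma_s,Z_s\rangle$ is nonpositive, and it
vanishes for $\gamma=\widehat\gamma(Z)$. For the first claim take $\lambda=0$,
$f=0$ and $T=t$. For the second take $f_s=\psi_1(X_s^{x,u},u_s)$, let $T\to\infty$
using the boundedness of $Y$, and minimize over $u$.
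\end{proof}

\section{Hamilton-Jacobi-Bellman equations}

In this section only, $H:\R^N\times\R^N\times\mathcal S^N\to\R$ is a general
Hamiltonian, and $V_\lambda$ is a \emph{constrained viscosity solution} of
\begin{equation}\label{hjb}
\lambda V+H(x,DV,D^2V)=0,
\end{equation}
that is, a viscosity subsolution on $\theta$ and a viscosity supersolution on
$\bt$. Let $\Lip$ be the set of $M_0$-Lipschitz functions
$\bt\to[-M_0,M_0]$. We keep the labels of \cite{LZ} for the assumptions.

\begin{itemize}
\item[$(A_\theta)$] There are $r>0$ and a continuous $n:\bt\to\R^N$, $|n|\le1$,
such that the open ball $B(x+sn(x),rs)$ lies in $\theta$ for all $x\in\bt$ and
$s\in(0,r]$.
\item[$(A_H)$] $H$ is uniformly continuous and nonincreasing in its matrix
argument. For some modulus of continuity $\rho$,
\[
H(y,p,B)-H(x,p,A)\le\rho\big(\varepsilon^{-1}|x-y|^2+|x-y|(1+|p|)\big)
\]
whenever $\varepsilon>0$ and
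\begin{equation}\label{matrix}
-\frac3\varepsilon\begin{pmatrix}I&0\\0&I\end{pmatrix}\le
\begin{pmatrix}A&0\\0&-B\end{pmatrix}\le
\frac3\varepsilon\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
\item[(H)] For each $\lambda>0$, \eqref{hjb} has a constrained viscosity solution
$V_\lambda$ with $\lambda V_\lambda\in\Lip$, where $M_0$ does not depend on
$\lambda$.
\item[(H5)] (Radial monotonicity.) $H(x,lp,lA)\ge H(x,p,A)$ for all $l\ge1$ and
$(x,p,A)\in\bt\times\R^N\times\mathcal S^N$.
\end{itemize}

\begin{remark}
We have written $(A_H)$ in the standard form of \cite{CIL}. In \cite{LZ} it is
printed with an absolute value on the left, and with $B$ in place of $-B$ in
\eqref{matrix}. That version implies ours. Indeed, $x=y$ and $B=-cI$, with $c$
large and $\varepsilon$ small, show that it makes $H$ independent of the matrix
argument, and one then takes $A=B=0$.
\end{remark}

The following variant of the comparison principle for state constraints
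\cite{Soner,Kat} is proved in the Appendix.

\begin{lemma}\label{comp}
Assume $(A_\theta)$ and $(A_H)$. Let $V,\widetilde V$ be Lipschitz on $\bt$.
Suppose that $\widetilde V$ is a supersolution of \eqref{hjb} on $\bt$, and that
$V$ is a subsolution on the open set $\{x\in\theta:V(x)>\widetilde V(x)\}$. Then
$V\le\widetilde V$ on $\bt$.
\end{lemma}

Put $\overline H(x,p,A):=\min\{M_0,\sup_{l>0}H(x,lp,lA)\}$ and
\[
\mathcal S_0:=\{w\in\Lip:\ w+\overline H(x,Dw,D^2w)\le0
\text{ on $\theta$ in the viscosity sense}\}.
\]

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{LZ}}]\label{pde}
Assume $(A_\theta)$, $(A_H)$, (H) and (H5). Then $\lambda V_\lambda$ is
nondecreasing in $\lambda$. As $\lambda\to0$ it converges uniformly on $\bt$ to a
function $w_0\in\mathcal S_0$, and $w_0(x)=\sup\{w(x):w\in\mathcal S_0\}$ for all
$x\in\bt$.
\end{theorem}

\begin{proof}
The function $w_\lambda:=\lambda V_\lambda$ is a constrained solution of
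\begin{equation}\tag{$E_\lambda$}
w+H(x,\lambda^{-1}Dw,\lambda^{-1}D^2w)=0 .
\end{equation}
After division of the functions by $\lambda$, Lemma \ref{comp} applies to this
equation.

\textbf{Step 1.} If $\lambda<\mu$, then (H5) shows that $w_\lambda$ is a
subsolution of $(E_\mu)$ on $\theta$. Hence $w_\lambda\le w_\mu$. Being monotone
and contained in $\Lip$, the family converges uniformly to some $w_0\in\Lip$.
Uniform limits of subsolutions are subsolutions, so $w_0$ is a subsolution of
$(E_\mu)$ for every $\mu>0$. Taking the supremum over $\mu$ for each test function
gives $w_0\in\mathcal S_0$.

\textbf{Step 2.} Let $w\in\mathcal S_0$ and $\lambda>0$. Suppose that
$\varphi\in C^2$ touches $w$ from above at a point $x\in\theta$ where
$w(x)>w_\lambda(x)$. Then
\[
\overline H(x,D\varphi(x),D^2\varphi(x))\le-w(x)<-w_\lambda(x)\le M_0,
\]
so the truncation in $\overline H$ is inactive there. Thus $w$ is a subsolution of
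$(E_\lambda)$ on $\theta\cap\{w>w_\lambda\}$, and Lemma \ref{comp} gives
$w\le w_\lambda$. Letting $\lambda\to0$, we get $w\le w_0$.
\end{proof}

\section{Convergence problem for the optimal control}

We return to the value function \eqref{value}. Its Hamiltonian is
\begin{equation}\label{ham}
H(x,p,A)=\max_{u\in U}\Big\{-\langle p,b(x,u)\rangle
-\tfrac12\mathrm{tr}(\sigma\sigma^*(x,u)A)-\psi_1(x,u)-g(p\sigma(x,u))\Big\}.
\end{equation}
The next statement contains \cite[Theorem 4.2]{LZ}.

\begin{theorem}\label{main}
Assume (H1), (H2) and (H3), and let the Hamiltonian \eqref{ham} satisfy (H5). As
$\lambda\to0$, $\lambda V_\lambda$ converges uniformly on $\bt$ to
\[
w_0(x):=\inf_{t\ge0,\ u\in\U}\varepsilon^g\Big[\min_{v\in U}
\psi(X_t^{x,u},0,v)\Big].
\]
Moreover, $w_0$ is $K_x$-Lipschitz and $w_0\le\lambda V_\lambda$ for all
$\lambda>0$.
\end{theorem}

We work under these assumptions for the rest of the section. Radial monotonicity
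enters only through the following lemma.

\begin{lemma}\label{rest}
For all $x\in\bt$ and $p\in\R^N$ there is $v\in U$ such that
\[
\sigma(x,v)=0,\qquad \psi_1(x,v)=m(x),\qquad \langle p,b(x,v)\rangle\le0 .
\]
\end{lemma}

\begin{proof}
By (H5), $H(x,q,A)\ge\lim_{l\to\infty}H(x,q/l,A/l)=H(x,0,0)=-m(x)$. Take
$(q,A)=(p/n,2I)$ and let $v_n$ attain the maximum in \eqref{ham}. Then
\[
\frac1n\Big[\langle p,b(x,v_n)\rangle+g(p\sigma(x,v_n))\Big]
+|\sigma(x,v_n)|^2+\big(\psi_1(x,v_n)-m(x)\big)\le0 .
\]
The last two terms are nonnegative, so the square bracket is nonpositive. The
bracket is also bounded, so the last two terms tend to $0$. Since $g(0)=0$, any
accumulation point $v$ of $(v_n)$ has the three properties.
\end{proof}

\begin{proposition}\label{track}
For all $x,x'\in\bt$, $t\ge0$, $u\in\U$, $\gamma\in\G$ and $\lambda>0$,
\begin{equation}\label{key}
\lambda V_\lambda(x')\le\E^\gamma[m(X_t^{x,u})]+K_x|x-x'|+2M\lambda t .
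\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. The stopping action.} Add to $U$ an isolated point $\dagger$, with
$b(\cdot,\dagger)=0$ and $\sigma(\cdot,\dagger)=0$. For all $y,y'\in\bt$ and
$a\in U\cup\{\dagger\}$ there is $v\in U$ such that
\begin{equation}\label{select}
Q(y,a;y',v)\le0,\qquad\text{and}\quad\psi_1(y',v)=m(y')\ \text{ if }a=\dagger .
\end{equation}
For $a\in U$ this is (H3). For $a=\dagger$, apply Lemma \ref{rest} at the point
$y'$ with $p=y'-y$; then $Q(y,\dagger;y',v)=\langle y'-y,b(y',v)\rangle\le0$. The
conditions \eqref{select} define a closed set, so we can choose
$v=\widehat v(y,y',a)$ with $\widehat v$ Borel.

Put $a_s=u_s$ for $s<t$ and $a_s=\dagger$ for $s\ge t$. The stopped process
$\xi_s:=X_{s\wedge t}^{x,u}$ solves \eqref{sde} with the control $a$, and stays in
$\bt$.

\textbf{Step 2. Tracking $\xi$.} Fix $h\in(0,1]$ and write
$\underline s=h\lfloor s/h\rfloor$. Define $v\in\U$ and $X':=X^{x',v}$
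successively on the intervals $[kh,(k+1)h)$ by
\[
v_s:=\widehat v(\xi_{\underline s},X'_{\underline s},a_s).
\]
On each interval $v$ is determined by $a$ and by the states at the left endpoint.
So $X'$ is an ordinary strong solution, and it stays in $\bt$ by (H1).

Below, $C$ denotes constants that do not depend on $s$ or $h$. Let
$\delta_s:=|\xi_s-\xi_{\underline s}|+|X'_s-X'_{\underline s}|$. Written in terms of
$W^\gamma$, both $\xi$ and $X'$ have bounded drift $b+\sigma\gamma$ and bounded
diffusion coefficient. Therefore $\E^\gamma[\delta_s]\le C\sqrt h$.

The function $Q$ is Lipschitz in $(y,y')\in\bt\times\bt$, uniformly in the
controls, so \eqref{select} gives $Q(\xi_s,a_s;X'_s,v_s)\le C\delta_s$. Since
$|\gamma_s|\le K_z$, It\^o's formula yields
\begin{equation}\label{ito}
\E^\gamma\big[|\xi_s-X'_s|^2\big]\le|x-x'|^2
+2\int_0^s\E^\gamma[Q(\xi_r,a_r;X'_r,v_r)]\,dr\le|x-x'|^2+Cs\sqrt h .
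\end{equation}

\textbf{Step 3. The cost.} For $s\ge t$ we have $\xi_s=X_t^{x,u}$ and, by
\eqref{select}, $\psi_1(X'_{\underline s},v_s)=m(X'_{\underline s})$. As $\psi_1$
and $m$ are $K_x$-Lipschitz,
\[
\psi_1(X'_s,v_s)\le m(X'_s)+2K_x\delta_s
\le m(X_t^{x,u})+K_x|\xi_s-X'_s|+2K_x\delta_s .
\]
For $s<t$ we use $\psi_1\le M\le\E^\gamma[m(X_t^{x,u})]+2M$. With \eqref{ito}, we
obtain for all $s\ge0$
\[
\E^\gamma[\psi_1(X'_s,v_s)]\le\E^\gamma[m(X_t^{x,u})]+K_x|x-x'|
+2M\mathbf 1_{\{s<t\}}+C(1+\sqrt s)\,h^{1/4}.
\]
Integrate against $\lambda e^{-\lambda s}ds$. By \eqref{dualV}, the integral of the
left side is at least $\lambda V_\lambda(x')$. Letting $h\to0$ proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dual}, $w_0(x)=\inf_{t,u,\gamma}\E^\gamma[m(X_t^{x,u})]$. Since
$\psi_1\ge m$, the expectation in \eqref{dualV} is at least $w_0(x)$ for every $s$.
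Hence $w_0\le\lambda V_\lambda$.

Insert this bound in the left side of \eqref{key}, let $\lambda\to0$, and minimize
over $(t,u,\gamma)$. This gives $w_0(x')\le w_0(x)+K_x|x-x'|$, so $w_0$ is
$K_x$-Lipschitz.

Given $\eta>0$, take a finite $\eta$-net $x_1,\dots,x_k$ of $\bt$, and triples
$(t_i,u^i,\gamma^i)$ that are $\eta$-optimal for $w_0(x_i)$. For $x'\in\bt$ choose
$i$ with $|x'-x_i|\le\eta$. By \eqref{key},
\[
0\le\lambda V_\lambda(x')-w_0(x')
\le w_0(x_i)-w_0(x')+\eta+K_x\eta+2M\lambda t_i
\le(1+2K_x)\eta+2M\lambda\max_jt_j .
\]
The last bound does not depend on $x'$. Let $\lambda\to0$ and then $\eta\to0$.
\end{proof}

\begin{remark}
Nonexpansivity serves only to compare different initial points. If $x'=x$, we may
take $v=u$ on $[0,t)$ in Step 2, and (H3) is not used. Thus (H1), (H2) and (H5)
already imply $\lambda V_\lambda\to w_0$ pointwise on $\bt$.
\end{remark}

\section{Appendix: Proof of Lemma \ref{comp}}

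This appendix is needed for Theorem \ref{pde} only. The penalization is Soner's
\cite{Soner}.

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following case. Let
$f_1,f_2\in C(\bt)$, $e\in\R^N$ and $\varepsilon>0$. Suppose that $(x,y)$ maximizes
$f_1(x)-f_2(y)-|x-y-e|^2/(2\varepsilon)$ on $\bt\times\bt$, and put
$p=(x-y-e)/\varepsilon$. Then there are $A,B$ satisfying \eqref{matrix} with
$(p,A)\in\overline J^{2,+}f_1(x)$ and $(p,B)\in\overline J^{2,-}f_2(y)$, where the
closed semijets are taken relative to $\bt$.

\begin{proof}[Proof of Lemma \ref{comp}]
Suppose that $\beta:=\max_{\bt}(V-\widetilde V)$ is positive, and let $z$ be a
maximum point. Let $L$ be a Lipschitz constant of $V$, and put $\chi(y)=|y-z|^4$.
For small $s>0$ set $e=sn(z)$ and $\varepsilon=s^{3/2}$. Let $(x,y)$ maximize
\[
\Phi(x,y):=V(x)-\widetilde V(y)-\chi(y)-\frac{|x-y-e|^2}{2\varepsilon}
\]
on $\bt\times\bt$, and write $q=|x-y-e|$. We have
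$\Phi(x,y)\ge\Phi(z+e,z)\ge\beta-Ls$ and $V(x)-\widetilde V(y)\le\beta+Lq+Ls$.
Hence
\[
\frac{q^2}{2\varepsilon}+\chi(y)\le Lq+2Ls
\le\frac{q^2}{4\varepsilon}+L^2\varepsilon+2Ls .
\]
As $s\to0$, it follows that $q=O(s^{5/4})$, $|x-y|=O(s)$ and $y\to z$. Also
\[
|x-y-sn(y)|\le q+s|n(z)-n(y)|=o(s).
\]
So for small $s$ we have $x\in\theta$, by $(A_\theta)$, and
$V(x)>\widetilde V(x)$, by continuity.

The theorem on sums, applied to $V$ and $\widetilde V+\chi$, now gives
\[
\lambda V(x)+H(x,p,A)\le0\le
\lambda\widetilde V(y)+H\big(y,p-D\chi(y),B-D^2\chi(y)\big),
\]
where $|p|=q/\varepsilon=O(s^{-1/4})$. Since $D\chi(y)$ and $D^2\chi(y)$ tend to
$0$, assumption $(A_H)$ yields
\[
\lambda\big(V(x)-\widetilde V(y)\big)
\le\rho\big(\varepsilon^{-1}|x-y|^2+|x-y|(1+|p|)\big)+o(1).
\]
The argument of $\rho$ is $O(s^{1/2})$, while the left side tends to
$\lambda\beta>0$. This is a contradiction.
\end{proof}

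\end{document}
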